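# A short proof of the confinement transition for Riesz gases at a hard wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byun, Lee and Yoo determined when a harmonically trapped Riesz gas in a half-space of $\mathbb R^d$, with exponent $d-3<s<d$, lies entirely on the wall. We give a short, self-contained proof of their theorem, including the exact critical value. One integral formula for the effective potential reduces the problem, by inspection, to the axis of symmetry. No hypergeometric functions are used. The proof also extends the theorem to $s>\max(-2,d-5)$.

## 1. The theorem

Let $d\ge1$ and $d-3<s<d$. Put $g(z)=|z|^{-s}/s$, or $g(z)=-\log|z|$ if $s=0$. For a probability measure $\mu$ on $\mathbb R^d$ with finite second moment, set
$$
E(\mu)=\iint g(z-z')\,d\mu\,d\mu,\qquad I(\mu)=E(\mu)+C_{d,s}\int|z|^2d\mu,\qquad C_{d,s}=\frac{\Gamma(\frac{d-s}2)\Gamma(\frac s2+2)}{\Gamma(\frac d2+1)}.
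$$
Since $s>-2$, the negative part of $g$ is $o(|z|^2)$ at infinity, so $I(\mu)\in(-\infty,\infty]$. Let $\hat\mu_a$ be the equilibrium measure, that is, the minimiser of $I$ among measures on $\{z_d\ge a\}$. Its existence and uniqueness are standard, and the arguments below do not rely on them. The *wall* is the hyperplane $\{z_d=a\}$.

Write
$$
n=d-1,\qquad \sigma=\frac s2+1>0,\qquad \alpha=\sigma-\frac n2=\frac{s-d+3}{2}.
$$
Thus $s=d-3,\ d-2,\ d-1$ correspond to $\alpha=0,\ \frac12,\ 1$. For $\alpha<1$ define
$$
\kappa=C_{d-1,s},\qquad R=\Big(\frac{\kappa}{C_{d,s}}\Big)^{\frac1{s+2}},\qquad w(u)=u^{-\alpha}(1+u)^{-n/2},\qquad B(t)=\int_0^{t^2}w(u)\,du .
$$
The substitution $v=u/(1+u)$ shows that $B(t)$ is the incomplete beta function $\mathrm B_{t^2/(1+t^2)}(\frac{d-s-1}2,\frac s2)$. Euler's beta integral shows that
$$
\kappa=\sigma\int_0^\infty\frac{w(u)}{1+u}\,du, \tag{1}
$$
and that
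$$
d\nu(y)=c\,(1-|y|^2)_+^\alpha\,dy,\qquad c=\frac{\Gamma(\sigma+1)}{\pi^{n/2}\,\Gamma(\alpha+1)},
$$
is a probability measure on $\mathbb R^n$. When $n=0$, the space $\mathbb R^0$ is a point of measure one and $\nu$ is a Dirac mass.

**Theorem 1** (Byun–Lee–Yoo [BLY, Theorem 2.2]).

1. *If $d-2<s<d$, then there is no $a\in\mathbb R$ for which $\hat\mu_a$ is supported on the wall.*

2. *If $d-3<s\le d-2$, then $\hat\mu_a$ is supported on the wall if and only if*
$$
a\ \ge\ a_{\rm cri}:=\frac1{R^{s+1}}\,\frac{\Gamma(\frac d2+1)}{\Gamma(\frac{d-s}2)\Gamma(\frac s2+1)}\,\frac{B(\xi)}{\xi}. \tag{2}
$$
*In that case $\hat\mu_a$ is the image of $\nu$ under $y\mapsto(Ry,a)$. For $s<d-2$, the number $\xi$ is the unique positive solution of*
$$
\xi^{-2\alpha}(1+\xi^2)^{\frac{3-d}2}+\Big(\frac s2-\frac{\alpha}{\xi^2}\Big)B(\xi)=\kappa. \tag{3}
$$
*For $s=d-2$, we take $\xi=0$ and read $B(\xi)/\xi$ as its limit $2$, so that $a_{\rm cri}=d\,R^{1-d}$.*

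### Previous work

The Coulomb case $s=d-2$ was solved for $d=1$ in [DKMSS] and for $d=2$ in [ASZ]. Byun, Forrester, Majumdar and Schehr [BFMS] proved that $a\ge a_{\rm cri}$ is necessary in the Coulomb case in every dimension, and sufficient for $d=4$. Frank, Ivanisvili and Torres-Latorre [FIT] proved sufficiency for all $d\ge3$. Their key lemma says that the effective potential is nondecreasing in the distance from the axis. They prove it with a hypergeometric formula from [FM] and an auxiliary harmonic function in dimension $d+2$. The one-dimensional Riesz case was studied in [KKKMMS].

The only proof of the full theorem that I know is that of [BLY]. It has four parts:

- The problem within the wall is solved using the Funk–Hecke formula, a quadratic transformation of ${}_2F_1$, and results of [BFMS].
- The potential on the axis is computed using a connection formula and a contiguous relation for ${}_2F_1$.
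- A lemma of Lieb on convolutions handles the points off the axis.
- A function of one variable is maximised.

The case $d=2$, $s=0$ is quoted there from earlier work.

### What is new

We keep the usual plan of testing the candidate $\nu$ against the Euler–Lagrange conditions. The first three parts above are replaced by one formula, (7). The conditions on the wall, the potential on the axis, and the monotonicity lemma of [FIT] (now for all $s<d-1$ in our range) can all be read off from it. The logarithmic and one-dimensional cases need no separate treatment. Theorem 2, in Section 5, extends the result to a range of $s$ not treated in [BLY].

Beyond calculus and measure theory, we use only two uniqueness theorems. A finite signed measure is determined by its Fourier transform. A continuous function on $(0,\infty)$ is determined by its Laplace transform, if that converges absolutely for all $p>0$.

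The idea behind Lemma 1 is classical. Formally, it is Dirichlet's formula for the Newtonian potential of an ellipsoid, taken in dimension $s+2$ and flattened to an $n$-dimensional disc. Its proof adapts Dirichlet's method [D], with a Laplace transform in place of his discontinuous factor. See [BF] for the use of flattened ellipsoids to compute potentials inside the support.

## 2. The potential of $\nu$

In Sections 2 and 3 we assume $s<n$, that is, $\alpha<1$. We write $z=(x,t)\in\mathbb R^n\times\mathbb R$ and identify $\mathbb R^n$ with $\{t=0\}$.

For $p>0$ and $z'\ne0$ we have the standard representation
$$
2g(z)-2g(z')=\frac{p^{\sigma-1}}{\Gamma(\sigma)}\int_0^\infty\big(e^{-p|z|^2/u}-e^{-p|z'|^2/u}\big)\,u^{-\sigma}\,du. \tag{4}
$$
Indeed, both sides vanish when $|z|=|z'|$, and both have derivative $-|z|^{-2\sigma}$ with respect to $|z|^2$. The case $z=0$ follows by monotone convergence. The integrand has constant sign in $u$, so Fubini's theorem applies to (4) whenever the left side is absolutely integrable.

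Let $U(z)=2\int g(z-y)\,d\nu(y)$. The value $U(0)$ is finite because $s<n$.

**Lemma 1.** *For all $x\in\mathbb R^n$ and $t\ge0$,*
$$
U(0)-U(x,t)=\sigma\int_0^\infty\min\{1,q(u)\}\,w(u)\,du,\qquad q(u)=\frac{|x|^2}{1+u}+\frac{t^2}{u}. \tag{5}
$$

*Proof.* The integral converges because $\alpha<1$ and $\sigma>0$. By monotone convergence we may assume $t>0$. The function $k(y)=2g(y)-2g(z-y)$ is locally integrable on $\mathbb R^n$ and has at most polynomial growth. For $\rho>0$ put
$$
L(\rho)=c\int_{\mathbb R^n}(\rho-|y|^2)_+^\alpha\,k(y)\,dy,\qquad M(\rho)=\sigma\int_0^\infty\min\{\rho,q(u)\}\,w(u)\,du .
$$
We must show that $L(1)=M(1)$. The function $M$ is continuous. So is $L(\rho)=\rho^\sigma\int k(\sqrt\rho\,y)\,d\nu(y)$, because $g$ is homogeneous up to an additive constant and $g(z-\cdot)$ is smooth on $\mathbb R^n$. It therefore suffices to compare Laplace transforms.

Completing the square gives
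$$
\Big(\frac p\pi\Big)^{n/2}\int_{\mathbb R^n}e^{-p|y|^2-p|z-y|^2/u}\,dy=\Big(\frac u{1+u}\Big)^{n/2}e^{-pq(u)}.
$$
Integrate in $\rho$ first. Then insert (4) for $k$ and use this Gaussian integral at $0$ and at $z$:
$$
\begin{aligned}
\int_0^\infty e^{-p\rho}L(\rho)\,d\rho
&=\frac{\Gamma(\sigma+1)}{\pi^{n/2}\,p^{\alpha+1}}\int_{\mathbb R^n}e^{-p|y|^2}k(y)\,dy\\
&=\sigma\int_0^\infty\frac{1-e^{-pq(u)}}{p^2}\,w(u)\,du
=\int_0^\infty e^{-p\rho}M(\rho)\,d\rho .
\end{aligned}
$$
The last step uses $\int_0^\infty e^{-p\rho}\min\{\rho,q\}\,d\rho=(1-e^{-pq})/p^2$. All the integrals converge absolutely. ∎

In particular, on $\{t\ge0\}$ the potential $U$ is continuous and $U\le U(0)$.

## 3. Reduction to one variable

Change variables by $z\mapsto(0,a)+Rz$ and put $b=a/R$. The half-space becomes $\{t\ge0\}$ and the wall becomes $\mathbb R^n$. Up to an additive constant and the factor $R^{-s}$, the energy becomes
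$$
J(\mu)=E(\mu)+\kappa\int(|z|^2+2bt)\,d\mu .
$$
The effective potential of $\nu$ is
$$
\Phi(z)=U(z)-U(0)+\kappa(|z|^2+2bt). \tag{6}
$$
Insert (5), and use (1) to move $\kappa|x|^2$ under the integral. This gives the key formula
$$
\boxed{\ \Phi(x,t)=\kappa(t^2+2bt)-\sigma\int_0^\infty\min\Big\{1-\frac{|x|^2}{1+u},\ \frac{t^2}u\Big\}\,w(u)\,du.\ } \tag{7}
$$
Three facts are now evident.

**(a)** $\Phi(x,0)=0$ for $|x|\le1$, that is, on the support of $\nu$.

**(b)** $\Phi(x,t)$ is nondecreasing in $|x|$. In particular, $\Phi\ge0$ on the wall.

**(c)** For $t>0$ we have $\Phi(0,t)=t\,(2\kappa b-h(t))$, where
$$
h(t)=\sigma\int_0^\infty\min\Big\{\frac1t,\frac tu\Big\}\,w(u)\,du-\kappa t .
$$

The usual convexity argument turns these facts into a criterion.

**Lemma 2.** *If $2\kappa b\ge\sup_{t>0}h(t)$, then $\nu$ is the unique minimiser of $J$ on the half-space. Otherwise no measure on the wall is a minimiser.*

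*Proof.* Let $\mu$ be a probability measure on the half-space with $J(\mu)<\infty$. The kernel $g(z-z')$ is integrable against $(\mu+\nu)\otimes(\mu+\nu)$, because its negative part is integrable, $E(\mu)<\infty$, and $U\le U(0)$. Put $\eta=\mu-\nu$. Expanding the quadratic form $E$ and using (a), we get
$$
J(\mu)-J(\nu)=\int\Phi\,d\mu+E(\eta). \tag{8}
$$
Since $\eta$ has total mass zero, (4) gives
$$
E(\eta)=\frac1{2\Gamma(\sigma)}\int_0^\infty\Big(\iint e^{-|z-z'|^2/u}\,d\eta\,d\eta\Big)u^{-\sigma}\,du .
$$
The inner double integral is the integral of $|\hat\eta|^2$ against a Gaussian, where $\hat\eta$ is the Fourier transform. Hence $E(\eta)>0$ unless $\mu=\nu$.

If $2\kappa b\ge\sup h$, then $\Phi\ge0$ on the half-space by (b) and (c). By (8), $\nu$ is the unique minimiser.

Otherwise, (c) and continuity give a ball in $\{t>0\}$ on which $\Phi<0$. The uniform probability measure $\lambda$ on that ball has finite energy, since $s<d$. By (8),
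$$
J\big((1-\varepsilon)\nu+\varepsilon\lambda\big)-J(\nu)=\varepsilon\int\Phi\,d\lambda+\varepsilon^2E(\lambda-\nu)<0
$$
for small $\varepsilon>0$. On the other hand, (b) and (8) show that every $\mu$ on the wall has $J(\mu)\ge J(\nu)$. ∎

## 4. Proof of Theorem 1

For $s<d-1$, that is $0<\alpha<1$, it remains to compute $\sup h$. The substitution $u=t^2v$ gives
$$
h(t)+\kappa t=\sigma t^{1-2\alpha}\int_0^\infty\frac{\min\{1,1/v\}}{v^{\alpha}(1+t^2v)^{n/2}}\,dv\ \sim\ \frac{\sigma\,t^{1-2\alpha}}{\alpha(1-\alpha)}\qquad(t\downarrow0). \tag{9}
$$

### Part 1

If $d-2<s<d-1$, then $\alpha>\frac12$. So $\sup h=\infty$ by (9), and Lemma 2 applies.

If $n=d-1\le s<d$, then every probability measure $\mu$ on the wall has infinite energy, whereas the uniform measure on a ball of $\mathbb R^d$ does not. We recall the standard proof. Take a unit cube in the wall of mass $m>0$ and cut it into $N^n$ equal cubes. By Cauchy–Schwarz, the set $D_N=\{|z-z'|\le\sqrt d/N\}$ has $\mu\otimes\mu$-measure at least $m^2N^{-n}$. For large $N$, the kernel on $D_N$ is at least a positive constant times $N^n$. So its integral over $D_N$ does not tend to $0$. If $E(\mu)$ were finite, the diagonal would be null because $g(0)=\infty$, and this would contradict dominated convergence.

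### Part 2

Now $0<\alpha\le\frac12$. Put $A(t)=\int_{t^2}^\infty w(u)\,du/u$. Then $h=\sigma(tA+B/t)-\kappa t$. Since $tA'+B'/t=0$,
$$
h'=\sigma\Big(A-\frac B{t^2}\Big)-\kappa,\qquad h-th'=\frac{2\sigma B}t. \tag{10}
$$
Substitute $u=t^2v$ again, and write $\theta=(1+t^2)/(1+t^2v)$:
$$
\frac{h'(t)}{\sigma w(t^2)}=\int_1^\infty v^{-\alpha-1}\theta^{n/2}\,dv-\int_0^1v^{-\alpha}\theta^{n/2}\,dv-\frac\kappa\sigma\,t^{2\alpha}(1+t^2)^{n/2}. \tag{11}
$$
As $t$ grows, $\theta$ decreases if $v>1$ and increases if $v<1$. So the right side of (11) decreases strictly from $\frac1\alpha-\frac1{1-\alpha}$ to $-\infty$. There are two cases.

- If $\alpha=\frac12$, then $h'<0$. By (9), $\sup h=h(0+)=4\sigma$.
- If $\alpha<\frac12$, then $h'$ has exactly one zero $\xi>0$, and $h$ is largest there. By (10), $\sup h=2\sigma B(\xi)/\xi$.

With the convention of the theorem, the condition of Lemma 2 reads $\kappa a/R\ge\sigma B(\xi)/\xi$ in both cases. Since $\kappa=C_{d,s}R^{s+2}$, this is (2). Undoing the change of variables identifies $\hat\mu_a$.

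Finally, we check that the equation $h'(\xi)=0$ is (3). Direct differentiation gives
$$
(uw)'=\Big(\frac{n/2}{1+u}-\frac s2\Big)w,\qquad\big((1+u)w\big)'=-\Big(\frac\alpha u+\frac s2\Big)w .
$$
Integrate the first identity over $(0,N)$ and the second over $(t^2,N)$. Subtract, and let $N\to\infty$. Using $w(N)\to0$ and (1), we obtain
$$
(1+t^2)\,w(t^2)+\frac s2B(t)=\alpha A(t)+\frac{n\kappa}{2\sigma}.
$$
Since $n/2=\sigma-\alpha$, the left side of (3) equals $\kappa+\frac\alpha\sigma h'(\xi)$. This completes the proof. ∎

## 5. An extension below $d-3$

The definitions of Section 1 make sense whenever $\sigma>0$ and $-1<\alpha<1$, with $r_+^\alpha=0$ for $r\le0$. Sections 2 and 3, and formula (10), used only these inequalities.

**Theorem 2.** *Let $\max(-2,d-5)<s\le d-3$. Then the equation*
$$
A(\xi)-\frac{B(\xi)}{\xi^2}=\frac\kappa\sigma
$$
*has a unique positive solution $\xi$. With this $\xi$, the measure $\hat\mu_a$ is supported on the wall if and only if (2) holds. In that case it is the image of $\nu$ under $y\mapsto(Ry,a)$.*

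*Proof.* Here $-1<\alpha\le0$. Insert (1) into (10) before substituting $u=t^2v$. In place of (11) we get
$$
\frac{(1+t^2)\,h'(t)}{\sigma w(t^2)}=\int_1^\infty v^{-\alpha-1}\theta^{n/2+1}\,dv-\int_0^1v^{-\alpha}\theta^{n/2}\,(1+t^2+t^2\theta)\,dv .
$$
The first integral is finite for $t>0$ and decreases in $t$. It tends to $+\infty$ as $t\downarrow0$, because $\alpha\le0$. The second integral increases from $1/(1-\alpha)$ to $+\infty$. So $h'$ has exactly one zero $\xi$, where it changes from positive to negative. By (10), $\sup h=2\sigma B(\xi)/\xi$, and Lemma 2 applies as before. ∎

## References

[ASZ] S. N. Armstrong, S. Serfaty, O. Zeitouni, *Remarks on a constrained optimization problem for the Ginibre ensemble*, Potential Anal. 41 (2014), 945–958.

[BF] S.-S. Byun, P. J. Forrester, *Electrostatic computations for statistical mechanics and random matrix applications*, arXiv:2510.14334.

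[BFMS] S.-S. Byun, P. J. Forrester, S. N. Majumdar, G. Schehr, *Equilibrium measures for higher dimensional rotationally symmetric Riesz gases*, arXiv:2602.03047.

[BLY] S.-S. Byun, Y.-W. Lee, E. Yoo, *Confinement transitions in half-space constrained Riesz gases*, arXiv:2608.11813.

[D] P. G. Lejeune Dirichlet, *Über eine neue Methode zur Bestimmung vielfacher Integrale*, Abhandlungen der Berliner Akademie, 1839. For an account in English, see *On Dirichlet's derivation of the ellipsoid potential*, arXiv:1609.04709.

[DKMSS] A. Dhar, A. Kundu, S. N. Majumdar, S. Sabhapandit, G. Schehr, *Exact extremal statistics in the classical 1D Coulomb gas*, Phys. Rev. Lett. 119 (2017), 060601.

[FIT] R. L. Frank, P. Ivanisvili, C. Torres-Latorre, *Minimizers for Coulomb gases constrained to a halfspace*, arXiv:2606.20484.

[FM] R. L. Frank, R. W. Matzke, *Minimizers for an aggregation model with attractive–repulsive interaction*, Arch. Ration. Mech. Anal. 249 (2025).

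[KKKMMS] J. Kethepalli, M. Kulkarni, A. Kundu, S. N. Majumdar, D. Mukamel, G. Schehr, *Harmonically confined long-ranged interacting gas in the presence of a hard wall*, J. Stat. Mech. (2021), 103209.
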